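\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title{Convex Regularization at the Parameter Count\\ for Polynomial Tensor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Low-rank tensor models are images of polynomial maps, and the standard convex regularizers for them can need far more observations than the models have parameters. We show that convexity is not the cause. For every polynomial map $\Phi$ of degree $q$ in $k$ variables, there is a norm whose minimization recovers $\Phi(\theta)$ exactly from $O(s\log(kq))$ Gaussian measurements, where $s$ is the number of nonzero entries of $\theta$. With noise, the penalized least squares estimate has squared error $O(\sigma^2s\log(kq)/n)$. These bounds hold with high probability after an inverse-polynomial relative perturbation of any $\theta$ whose nonzero entries lie in an exponentially wide range. They do not depend on the coefficients of $\Phi$ or on the ambient dimension, and they cover CP rank and tensor networks on arbitrary graphs. For tensor trains and hierarchical tensors, no perturbation is needed. Second-order regularity is essential: we give a $C^{1,\alpha}$ curve on which every norm needs as many measurements as the ambient dimension. Our norms come from optimal transport, and we do not claim that they can be computed efficiently.
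\end{abstract}

\section{Introduction}

A tensor with a very large number of entries can often be described by few parameters, such as the factors of a CP decomposition or the cores of a tensor network. For sparse vectors and low-rank matrices, a convex penalty turns such a description into an estimate whose error is proportional to the number of parameters, up to a logarithm. For tensors of order three or more, the known general guarantees for convex penalties are much weaker. This article asks whether that loss is a property of the penalties in use or of convexity itself.

We work in the regression model of \citet{RYC19},
\begin{equation}\label{eq:model}
Y^{(i)}=\langle X^{(i)},T\rangle+\epsilon^{(i)},\qquad i=1,\ldots,n.
\end{equation}
Here $T\in\RR^{d_1\times\cdots\times d_N}$ is unknown, and $X^{(i)}$ is contracted with some of its modes. The remaining modes index the $m$ entries of the response, so $m=1$ for a scalar response. The noise entries are independent $\mathcal N(0,\sigma^2)$ variables, independent of the covariates. The covariates may be dependent across samples. We assume only that the vector of all their entries is $\mathcal N(0,\Sigma)$ with
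\begin{equation}\label{eq:cov}
c_\ell^2I\preceq\Sigma\preceq c_u^2I,\qquad c_\ell>0.
\end{equation}
We identify tensors with vectors in $\RR^D$, $D=d_1\cdots d_N$, and write $|\cdot|$ for the Euclidean (Frobenius) norm. Given a norm $\calR$, the estimate is
\begin{equation}\label{eq:est}
\widehat T\in\argmin_{A\in\RR^D}\Big\{\frac1{2n}\sum_{i=1}^n|Y^{(i)}-\langle X^{(i)},A\rangle|^2+\lambda\calR(A)\Big\}.
\end{equation}
When $\sigma=0$, we say that $\calR$ \emph{recovers $T$ exactly} if $T$ is the unique minimizer of $\calR$ among tensors that fit the data.

For $d\times d\times d$ tensors of rank $r$, \citet{RYC19} obtain the rate $r^2d/n$ with the tensor nuclear norm and $rd^2/n$ with matricized nuclear norms. They ask whether any convex regularizer is minimax optimal. The gap widens with the order. The sum of matricized nuclear norms needs of order $rd^{N-1}$ measurements, and the guarantee for square reshaping is $rd^{\lceil N/2\rceil}$ at CP rank $r$ \citep{Mu14}, although there are only $Nrd$ parameters. Combining norms designed for separate structures does not close such gaps \citep{Oymak15,Kliesch19}. Without convexity, the parameter count is essentially enough, both for tree-structured formats \citep{Rauhut17} and for general algebraic models \citep{Breiding23}. The choice of a best convex regularizer for a model is studied by \citet{Traonmilin24}, and \citet{Celentano22} prove limits on all convex penalties in the proportional regime. None of these works gives a convex method near the parameter count for general CP or tensor network models.

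Our main result (Theorem~\ref{thm:poly}) gives such a method for every model of the form $T=\Phi(\theta)$ with $\Phi$ polynomial. A single norm, depending only on $\Phi$, has sample complexity and risk governed by the number of nonzero entries of $\theta$, times a logarithm. For tensor networks with bounded degree, this is nearly linear in the order $N$, whereas the convex guarantees above are exponential in $N$. The logarithm contains a condition number of $\theta$. We show that this number is polynomially bounded after a slight random perturbation of $\theta$, whatever the coefficients of $\Phi$ are. With noise it can also be replaced by the signal-to-noise ratio, for every $\theta$. For tree networks we remove it altogether (Theorem~\ref{thm:tree}).

The difficulty is that these models are curved. A regularizer must have a sharp crease along the whole model and still be convex. Replacing the model by a fine net is not enough, because the cost grows without bound as the noise tends to zero. No argument based only on covering numbers can succeed: Theorem~\ref{thm:curve} gives a curve, arbitrarily close to a circle in $C^1$, along which no norm has a crease on a set of positive length. We isolate a second-order condition on pieces of the model and show that pieces satisfying it can be glued at the cost of their description length (Theorem~\ref{thm:patch}). We then construct such pieces for polynomial maps, with constants that do not depend on the singular values of the Jacobian.

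Section~\ref{sec:method} introduces the second-order condition and the models. Section~\ref{sec:bounds} states the general bounds, and Section~\ref{sec:examples} applies them to particular tensor models and gives the counterexample. All proofs are in Section~\ref{sec:proofs}, and the standard Gaussian results they use are in the Appendix. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

\section{Methodology}\label{sec:method}

Let $G$ be a standard Gaussian vector in $\RR^D$. For a convex function $f$ and a point $x$, put
$$\delta(f,x)=\EE\,\dist^2\big(G,\partial f(x)\big).$$
This quantity is known to control both exact recovery and denoising \citep{Chandra12,Amelunxen14,OymakHassibi16}. We seek one norm for which it is small throughout a model. We shall cover the model by sets of the following kind.

\begin{definition}\label{def:patch}
Let $S\subset\RR^D$ satisfy $tS=S$ for all $t>0$. We call $S$ a \emph{$(k,L)$-patch} if there are a subspace $V$ with $1\le\dim V\le k$, a function $\psi:S\to\RR$, and a seminorm $\nu$ on $\RR^D$ with $\EE\nu(G)\le1$, such that the following holds. For every $x\in S$ and every $z\in V^\perp$ with $\nu(z)\le1$, there is $v\in V$ with $|v|\le L$ for which
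$$x\ \text{ maximizes }\ y\mapsto\langle z+v,y\rangle-\psi(y)\ \text{ over }S.$$
\end{definition}

The orthogonal projection $P_V$ is injective on a patch. Indeed, if $P_Vx=P_Vy$, the definition gives $\langle z,x-y\rangle=\psi(x)-\psi(y)$ for all small $z\in V^\perp$, so $x=y$. Thus $S$ is a graph over $V$, and $\psi$ dominates its curvature in typical normal directions. This is a quantitative version of the delta-convex mappings of \citet{Vesely89}. A line through the origin is a $(1,0)$-patch.

\subsection{Polynomial models}

Let $\Phi:\RR^k\to\RR^D$ be a polynomial map of degree at most $q$, where $q\ge1$. For $\theta\ne0$ with support $I$, write
$$s=s(\theta)=\#I,\qquad b(\theta)=2+\max_{i\in I}\big|\log|\theta_i|\big|.$$
Our bounds involve $\log b(\theta)$, so the magnitudes of the parameters enter only through an iterated logarithm.

For a holomorphic map $F:\CC^s\to\CC^D$ and $0\le j\le s$, define
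\begin{equation}\label{eq:J}
J_j(v)=\sup_{|h_1|,\ldots,|h_j|\le1}\big|F(v)\wedge F'(v)h_1\wedge\cdots\wedge F'(v)h_j\big|,
\end{equation}
where the $h_i$ are complex vectors. Equivalently, $J_j$ is $|F|$ times the product of the $j$ largest singular values of the Jacobian projected away from $F$. We apply this to $F(v)=\Phi(\theta\circ e^v)$, $v\in\CC^I$, where the product and the exponential act entrywise. The \emph{condition number} $\kappa(\theta)\in[1,\infty]$ is the least $\kappa\ge1$ such that
$$J_j(v)\le2J_j(0)\qquad\text{for all }0\le j\le s\text{ and }|v|\le1/\kappa.$$
It measures how quickly the products of singular values change, and not how small they are. It is finite whenever $\Phi(\theta)\neq0$ and the projected Jacobian attains its maximal rank at $v=0$.

In the spirit of smoothed analysis \citep{Spielman04}, we also allow $\theta$ to be random. For $0<\varepsilon\le1$, call $\theta$ \emph{$\varepsilon$-diffuse} if it has a fixed nonempty support, its entries are independent, and $\log|\theta_i|$ has a density bounded by $1/\varepsilon$ for each $i$ in the support. Independent centered Gaussian entries with arbitrary variances are $1$-diffuse. For any fixed $\theta_0\ne0$, the vector $\theta_0\circ e^v$ with $v$ uniform on $[-\varepsilon,\varepsilon]^k$ is $\varepsilon$-diffuse.

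\subsection{Tree networks}

Fix a tree whose leaves are the modes $1,\ldots,N$, with $N\ge3$, and whose other vertices have degree three. Each edge $e$ splits the modes into two sets. Let $r_e(T)$ be the rank of the corresponding matricization of $T$. In the hierarchical format of \citet{Hackbusch09}, $T$ is the contraction of one array per vertex, and the total number of entries is
\begin{equation}\label{eq:kT}
k(T)=\sum_{i=1}^Nd_i\,r_{e(i)}(T)+\sum_{u}\prod_{e\ni u}r_e(T).
\end{equation}
Here $e(i)$ is the edge at leaf $i$, and $u$ runs over the inner vertices.

\section{Risk Bounds for Curved Models}\label{sec:bounds}

We first show that any countable family of patches has a common regularizer. The patches may intersect or approach one another in any way.

\begin{theorem}\label{thm:patch}
For $a$ in a countable set, let $S_a\subset\RR^D$ be a $(k_a,L_a)$-patch, and let $\sum_ae^{-H_a}\le1$. There is a norm $\calR\ge|\cdot|$ on $\RR^D$ such that
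$$\delta(\calR,x)\le C\big\{k_a\log(2+L_a)+H_a\big\}\qquad\text{for every }a\text{ and every }x\in S_a.$$
\end{theorem}

The curvature parameter $L_a$ enters only through its logarithm, and $D$ does not appear. The next proposition converts a bound on $\delta$ into a statistical guarantee. Its proof follows standard lines, and we include it to cover dependent covariates and multiple responses.

\begin{proposition}\label{prop:risk}
Assume (\ref{eq:model}) and (\ref{eq:cov}). Let $\calR$ be a norm, $K\ge1$, and $\lambda>0$ with $\lambda\ge2\sigma c_u(2\sqrt n+\sqrt m)/n$. Suppose that $\delta(\calR,A)\le K$ for a fixed tensor $A$ with $|A-T|\le\lambda\sqrt K/c_u^2$. There is $C_*$, depending only on $c_u/c_\ell$, such that if $n\ge C_*K$, then with probability at least $1-5e^{-K}$,
$$|\widehat T-T|\le15\lambda\sqrt K/c_\ell^2.$$
If $\sigma=0$ and $A=T$, then on the same event $\calR$ recovers $T$ exactly.
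\end{proposition}

We can now state the main result.

\begin{theorem}\label{thm:poly}
For every polynomial map $\Phi:\RR^k\to\RR^D$ of degree at most $q$, there is a norm $\calR_\Phi$ on $\RR^D$ such that
\begin{equation}\label{eq:pointwise}
\delta\big(\calR_\Phi,\Phi(\theta)\big)\le Cs(\theta)\log\big(k\,b(\theta)\,\kappa(\theta)\big)\qquad\text{for every }\theta\ne0.
\end{equation}
If $\theta$ is $\varepsilon$-diffuse and $0<\eta<1$, then with probability at least $1-\eta$,
\begin{equation}\label{eq:smoothed}
\delta\big(\calR_\Phi,\Phi(\theta)\big)\le Cs(\theta)\log\frac{kq\,b(\theta)}{\varepsilon\eta}.
\end{equation}
\end{theorem}

The norm does not depend on the support, the scale or the distribution of $\theta$. The bound (\ref{eq:smoothed}) is the same for all maps of a given degree in $k$ variables, including maps whose Jacobian is extremely ill-conditioned at every point.

To state the consequence for regression, let
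$$M(\theta)=\sup\big\{|\Phi(\theta\circ e^v)|:\ v\in\CC^k,\ \|v\|_\infty\le1/q\big\}.$$

\begin{corollary}\label{cor:risk}
Assume (\ref{eq:model}) and (\ref{eq:cov}), with $T=\Phi(\theta)$, $\theta\neq0$, and $\calR=\calR_\Phi$.
\begin{enumerate}
\item[(a)] Let $\sigma=0$, and let $K$ be the right side of (\ref{eq:pointwise}). If $n\ge C_*K$, then $\calR_\Phi$ recovers $T$ exactly with probability at least $1-5e^{-K}$.
\item[(b)] Let $\sigma>0$, $m\le n$, $\lambda=6\sigma c_u/\sqrt n$, and
$$K=Cs\log\Big(kq\,b(\theta)\min\Big\{\kappa(\theta),\ 1+\frac{c_uM(\theta)\sqrt n}{\sigma}\Big\}\Big).$$
If $n\ge C_*K$, then with probability at least $1-5e^{-K}$,
$$|\widehat T-T|^2\le C\,\frac{c_u^2}{c_\ell^4}\,\frac{\sigma^2K}{n}.$$
\end{enumerate}
If $\theta$ is $\varepsilon$-diffuse and independent of the covariates and the noise, then for $\theta$ outside an event of probability $\eta$, both statements hold with $K$ equal to the right side of (\ref{eq:smoothed}).
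\end{corollary}

These results have two limitations. First, they assert that a norm exists and give no efficient way to evaluate it. Second, part (b) covers every $\theta$, but part (a) says nothing where $\kappa(\theta)=\infty$. We do not know whether $\kappa(\theta)$ can be replaced by $q$ in (\ref{eq:pointwise}) for general $\Phi$.

\section{Specific Statistical Problems}\label{sec:examples}

In the comparisons below we take a scalar response and $d_1=\cdots=d_N=d$, and we treat $c_\ell$ and $c_u$ as constants.

\subsection{CP rank and general tensor networks}

For the CP model with at most $R$ terms, take
$$\Phi(\theta)=\sum_{i=1}^Ru_{i1}\otimes\cdots\otimes u_{iN},\qquad\theta=(u_{ij}),\qquad k=NRd,\qquad q=N.$$
A tensor of CP rank $r\le R$ has a parameter with $s\le Nrd$, and $s$ is smaller if the factors are sparse. For $\varepsilon$-diffuse factors, Corollary~\ref{cor:risk} gives exact recovery from
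$$n\asymp s\log\frac{NRd\,b(\theta)}{\varepsilon\eta}$$
observations, with one norm for all ranks and sparsity patterns. No orthogonality or incoherence is assumed. The rank may exceed $d$, and the sizes of the terms may decay exponentially. For arbitrary fixed factors, part (b) gives the rate $\sigma^2Nrd/n$ up to a logarithm, and $M(\theta)$ is at most $e$ times the sum of the norms of the terms. For $N=3$, this compares with $\sigma^2r^2d/n$ in \citet{RYC19}.

Next, consider a tensor network on any graph with $N$ vertices, maximum degree $\Delta$ and bond dimension $r$. Tensor rings and two-dimensional grids are examples. Contraction is a polynomial map of degree $N$ in $k\le Ndr^\Delta$ variables. For diffuse cores, a convex program therefore recovers the tensor exactly from $Ndr^\Delta$ observations, up to a logarithm. By contrast, every matricization of the tensor has a side of length at least $d^{N/2}$.

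\subsection{Tensor trains and hierarchical tensors}

On a tree, the bound holds for every tensor.

\begin{theorem}\label{thm:tree}
For every tree as in Section~\ref{sec:method}, there is a norm $\calR$ such that
$$\delta(\calR,T)\le Ck(T)\log k(T)\qquad\text{for every }T\ne0.$$
\end{theorem}

By Proposition~\ref{prop:risk}, this norm gives exact recovery from $O(k(T)\log k(T))$ observations, and squared error $O(\sigma^2k(T)\log k(T)/n)$ at every signal strength. A tensor train of rank $r$ \citep{Oseledets11} has $k(T)\le2Ndr^2$ on a caterpillar tree. A tensor of CP rank $r$ has $k(T)\le N(dr+r^3)$ on any tree. For $r\le\sqrt d$, the CP parameter count is thus attained up to a logarithm, at every order and with no exceptional tensors.

\subsection{A curve on which every norm fails}

Our last result shows that low dimension and first-order smoothness are not sufficient. It is related to the description by \citet{Zajicek79} of the sets on which a convex function can fail to be differentiable.

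\begin{theorem}\label{thm:curve}
For every $D\ge2$ there is a closed curve $\Gamma$ in $\RR^D\setminus\{0\}$, of class $C^{1,\alpha}$ for all $\alpha<1$ and arbitrarily close in $C^1$ to a unit circle, with the following property. For every norm $\calR$ and almost every $t$, we have $\delta(\calR,\Gamma(t))\ge D$. Moreover, if $m=1$, $n<D$ and (\ref{eq:cov}) holds, then $\calR$ almost surely fails to recover $\Gamma(t)$ exactly.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We write $\gamma_V$ for the standard Gaussian measure on a subspace $V$, and $\gamma=\gamma_{\RR^D}$.

\subsection{Proof of Theorem~\ref{thm:patch}}

The argument has three steps.
\begin{itemize}
\item Any assignment of values to finitely many points of the model divides $\RR^D$ into cells, which are the candidate subdifferentials. We show that the slices of these cells parallel to a patch have small total measure (Lemma~\ref{lem:pack}). This uses the disjointness of gradient images, as in Aleksandrov's theory of the Monge--Amp\`ere measure.
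\item Since the cells fill the space, a typical cell must then be large in the remaining directions (Lemma~\ref{lem:avg}).
\item Semi-discrete optimal transport \citep{Aurenhammer98} lets us prescribe the measures of the cells. Convex duality then turns the bound for a typical cell into a bound for all cells, and compactness gives the norm.
\end{itemize}

The set $-S_a$ is a patch with the same parameters as $S_a$. Adding $\log2$ to each $H_a$, we may assume that the family contains it, with the same weight. Put $K_a=k_a\log(2+L_a)+H_a$. For $x\in\bigcup_aS_a$, let $a(x)$ minimize $K_a$ among the patches containing $x$, and write $K_x=K_{a(x)}$. Then $K_{tx}=K_x$ for all $t\neq0$.

For a finite set $\Lambda\subset\bigcup_aS_a$ and $f\in\RR^\Lambda$, define
$$\calC_x(f)=\big\{w:\ \langle w,x\rangle-f_x\ge\langle w,y\rangle-f_y\ \text{ for all }y\in\Lambda\big\},\qquad\delta_x(f)=\EE\,\dist^2\big(G,\calC_x(f)\big).$$
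The cells cover $\RR^D$ and overlap in null sets. Let $V,\nu$ belong to the patch $a(x)$, and for $t>0$ put
$$m_{x,t}=\sup_{z\in V^\perp,\ \nu(z)\le t}\gamma_V\big\{v\in V:\ |v|\le t,\ z+v\in\calC_x(f)\big\}.$$

\begin{lemma}\label{lem:pack}
For every $a$ and $t>0$, we have $\sum_{x\in\Lambda:\,a(x)=a}m_{x,t}\le(1+L_a)^{k_a}e^{t^2/2}$.
\end{lemma}

\begin{proof}
Let $\Lambda_a=\{x\in\Lambda:a(x)=a\}$, and drop the index $a$ from the data of the patch. For each $x\in\Lambda_a$, choose any $z_x\in V^\perp$ with $\nu(z_x)\le t$, and let
$$E_x=\{v\in V:\ |v|\le t,\ z_x+v\in\calC_x(f)\}.$$
Definition~\ref{def:patch}, applied to $-z_x/t$, gives $v_x\in V$ with $|v_x|\le L$ such that $x$ maximizes $\langle-z_x+tv_x,y\rangle-t\psi(y)$ over $\Lambda_a$. For $v\in E_x$, the point $x$ also maximizes $\langle z_x+v,y\rangle-f_y$. Adding the two, we see that $x$ maximizes
$$\langle v+tv_x,y\rangle-f_y-t\psi(y)\qquad\text{over }y\in\Lambda_a.$$
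For $x\ne y$, the sets $E_x+tv_x$ and $E_y+tv_y$ can therefore meet only where $\langle\cdot,x-y\rangle$ takes one particular value. This is a hyperplane of $V$, because $P_V(x-y)\ne0$. All these sets lie in the ball $B_{t(1+L)}$ of $V$. Hence
$$\sum_x\gamma_V(E_x)\le(2\pi)^{-\dim V/2}\sum_x\vol(E_x)\le(1+L)^k(2\pi)^{-\dim V/2}\vol(B_t)\le(1+L)^ke^{t^2/2},$$
where the last step uses $\gamma_V(B_t)\le1$. Now take the supremum over the $z_x$.
\end{proof}

\begin{lemma}\label{lem:avg}
There is an absolute constant $C_0$ such that, if $\pi_x=\gamma(\calC_x(f))>0$ for all $x\in\Lambda$, then $\sum_x\pi_x\delta_x(f)\le C_0\sum_x\pi_xK_x$.
\end{lemma}

\begin{proof}
Let $Z$ be standard Gaussian. Let $\xi\in\Lambda$ be the almost surely unique point with $Z\in\calC_\xi(f)$, and put $\hat a=a(\xi)$. Define
$$Y_a=\max\big\{\nu_a(P_{V_a^\perp}Z),\ |P_{V_a}Z|\big\},\qquad\tau=\lfloor Y_{\hat a}\rfloor+1,\qquad p_{x,t}=\PP(\xi=x,\ \tau=t).$$
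Fix $(x,t)$ with $p_{x,t}>0$, and put $V=V_{a(x)}$. Let $B$ be the closed set of $z\in V^\perp$ such that $z+v\in\calC_x(f)$ for some $v\in V$ with $|v|\le t$. By Fubini's theorem, $p_{x,t}\le m_{x,t}\,\gamma_{V^\perp}(B)$. Lemma~\ref{lem:talagrand} then gives
\begin{equation}\label{eq:cell}
\delta_x(f)\le\EE\,\dist^2(P_{V^\perp}G,B)+\EE(|P_VG|+t)^2\le2\log\frac{m_{x,t}}{p_{x,t}}+2k_{a(x)}+2t^2.
\end{equation}
By Lemma~\ref{lem:pack}, the numbers $q_{x,t}=m_{x,t}\exp(-K_x-2t^2)$, for $x\in\Lambda$ and integers $t\ge1$, sum to at most one. So $\sum p_{x,t}\log(q_{x,t}/p_{x,t})\le0$ by Jensen's inequality. Averaging (\ref{eq:cell}) with weights $p_{x,t}$ yields
\begin{equation}\label{eq:avg}
\sum_x\pi_x\delta_x(f)\le\EE\big[2K_{\hat a}+2k_{\hat a}+6\tau^2\big].
\end{equation}

It remains to bound $\EE\tau^2$. If a linear functional $\langle w,\cdot\rangle$ is dominated by $\nu_a$, then $\sqrt{2/\pi}\,|w|\le\EE\nu_a(G)\le1$. Thus $Y_a$ is a $\sqrt{\pi/2}$-Lipschitz function of $Z$. Its mean is at most $1+\sqrt{k_a}\le2\sqrt{k_a}$. By Lemma~\ref{lem:conc}, the variable $W_a=(Y_a-2\sqrt{k_a})_+$ satisfies $\PP(W_a>u)\le e^{-u^2/\pi}$, and so $\EE e^{W_a^2/8}\le2$. Jensen's inequality gives
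$$\EE\big[W_{\hat a}^2/8-H_{\hat a}\big]\le\log\sum_ae^{-H_a}\,\EE e^{W_a^2/8}\le\log2.$$
Since $\tau\le3\sqrt{k_{\hat a}}+W_{\hat a}$, we get $\EE\tau^2\le C\,\EE K_{\hat a}$. Substituting in (\ref{eq:avg}) finishes the proof.
\end{proof}

\paragraph{From the average to every point.}
Let $\pi$ be a probability vector on $\Lambda$ with positive entries. The convex function
$$f\mapsto\EE\max_x\{\langle G,x\rangle-f_x\}+\sum_x\pi_xf_x$$
is unchanged by adding a constant to $f$, and is at least $\sum_x\pi_xf_x-\min_xf_x$. It therefore attains its minimum. Its partial derivatives are $\pi_x-\gamma(\calC_x(f))$, so the minimizer has $\gamma(\calC_x(f))=\pi_x$ for all $x$.

The set $\{(f,w):w\in\calC_x(f)\}$ is convex, so $\delta_x$ is a convex function of $f$. Hence
$$\mathcal B=\big\{\beta\in\RR^\Lambda:\ \text{for some }f,\ \beta_x\ge\delta_x(f)\text{ for all }x\big\}$$
is convex, nonempty and closed under increasing coordinates. Suppose that $(C_0K_x+1)_x\notin\mathcal B$. By separation, there is a probability vector $\pi$ with
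$$\sum_x\pi_x\beta_x\ge C_0\sum_x\pi_xK_x+1\qquad\text{for all }\beta\in\mathcal B.$$
Apply Lemma~\ref{lem:avg} with cell measures $\pi'_x=(1-u)\pi_x+u/\#\Lambda$. This gives $\beta\in\mathcal B$ with $(1-u)\sum_x\pi_x\beta_x\le C_0\sum_x\pi'_xK_x$, a contradiction for small $u>0$. So there is $f$ with $\delta_x(f)\le C_1K_x$ for all $x\in\Lambda$, where $C_1$ is absolute.

\paragraph{Construction of the norm.}
Put $R=(1+\sqrt{C_1})\sqrt D$. Let $\mathcal F$ be the set of convex $R$-Lipschitz functions on $\RR^D$ that vanish at $0$. It is compact under locally uniform convergence. Limits of subgradients are subgradients of the limit, so $\delta(\cdot,x)$ is lower semicontinuous on $\mathcal F$ by Fatou's lemma. We claim that, for an absolute constant $C_2$, the closed sets
$$\mathcal F_x=\{g\in\mathcal F:\ \delta(g,x)\le C_2K_x\}$$
have the finite intersection property.

If $K_x>D$, then $\mathcal F_x=\mathcal F$, since $\delta(g,x)\le2D+2R^2$. So let $\Lambda$ consist of points with $K_x\le D$, and take $f$ as above. Let $\mathsf p_x$ be the metric projection onto $\calC_x(f)$, and let $\bar G$ be the projection of $G$ onto the ball of radius $\sqrt D$. Jensen's inequality gives $|\mathsf p_x(0)|^2\le\delta_x(f)\le C_1D$, so $|\mathsf p_x(\bar G)|\le R$. Define
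$$g(y)=\max_{x\in\Lambda}\ \max_{w\in\calC_x(f),\,|w|\le R}\big\{f_x+\langle w,y-x\rangle\big\}.$$
This function is convex and $R$-Lipschitz, it equals $f$ on $\Lambda$, and $\mathsf p_x(\bar G)\in\partial g(x)$. Since $\EE|G-\bar G|^2\le\operatorname{Var}|G|\le1$, we obtain $\delta(g,x)^{1/2}\le\delta_x(f)^{1/2}+1$. Subtracting $g(0)$ proves the claim.

Let $g$ lie in all the sets $\mathcal F_x$. Because $K_{tx}=K_x$, the same is true of $g(t\,\cdot)/t$ for $t>0$, and of the limit $g_\infty$ of these functions as $t\to\infty$. This limit is sublinear. By the symmetry of $G$ and the convexity of $\delta(\cdot,x)$, the seminorm $\frac12\{g_\infty(y)+g_\infty(-y)\}$ also lies in every $\mathcal F_x$. Adding $|y|$ makes it a norm and increases $\delta^{1/2}$ by at most one. \qed

\subsection{Proof of other results in Section~\ref{sec:bounds}}

Theorem~\ref{thm:poly} rests on two lemmas. The first constructs a patch around a point. When the singular values of the Jacobian are very unequal, the image of a small ball is thin and sharply bent. We use triangular coordinates in which the second derivatives have the same anisotropy as the first.

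\begin{lemma}\label{lem:chart}
Let $F:\CC^s\to\CC^D$ be holomorphic and real on $\RR^s$, with $F(0)\ne0$. Suppose that $J_j(v)\le2J_j(0)$ for $0\le j\le s$ and $|v|\le\rho$. Then some $(s+1,800s^2)$-patch contains $F(v)$ for all real $v$ with $|v|\le10^{-6}s^{-5}\rho$.
\end{lemma}

\begin{proof}
We extend $\langle\cdot,\cdot\rangle$ bilinearly to complex vectors. Rescale $F$ so that $f_0=F(0)$ is a unit vector. After an orthogonal change of variables in $\RR^s$, the singular value decomposition gives
$$(I-f_0f_0^\top)\,\partial_jF(0)=\mu_jf_j,$$
where $\mu_1\ge\cdots\ge\mu_p>0$, $\mu_j=0$ for $j>p$, and $f_0,\ldots,f_p$ are orthonormal. Then $J_j(0)=\mu_1\cdots\mu_j$.

\emph{Step 1: minors.} Put $F_0=F$ and $F_i=\partial_iF$. For $0\le j\le p$, let $m_j=\det(\langle f_a,F_i\rangle)_{0\le a,i\le j}$. We have $m_j(0)=J_j(0)$, and $|m_j|\le J_j\le2m_j(0)$ for $|v|\le\rho$. By the Schwarz lemma,
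$$|m_j|\ge m_j(0)/2\qquad\text{on }B=\{|v|\le\rho/6\}.$$
On $B$ define $\tilde F=F/m_0$ and $x_a=\langle f_a,\tilde F\rangle$. Then $|\tilde F|\le4$ and $x_0\equiv1$. For any $h$, the vector $m_0\tilde F'h$ is the unique vector of the form $F'h+\beta F$ that is orthogonal to $f_0$.

Let $0\le j\le\min(p,s-1)$. We claim that on $B$,
\begin{equation}\label{eq:leaf}
x_1'h=\cdots=x_j'h=0\quad\Longrightarrow\quad|\tilde F'h|\le8\mu_{j+1}|h|.
\end{equation}
Indeed, $w=m_0\tilde F'h$ is then orthogonal to $f_0,\ldots,f_j$. Pairing with $f_0\wedge\cdots\wedge f_j\wedge\bar w$ shows that
$$|m_j|\,|w|\le|F_0\wedge\cdots\wedge F_j\wedge w|\le J_{j+1}|h|\le2m_j(0)\mu_{j+1}|h|,$$
and (\ref{eq:leaf}) follows.

\emph{Step 2: triangular coordinates.} Fix $1\le j\le s$ and put $j'=\min(j-1,p)$. On $B$, solve the linear system
$$\Big\langle f_a,\ F_j+\sum_{i=0}^{j'}\beta_iF_i\Big\rangle=0,\qquad0\le a\le j',$$
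and define the holomorphic vector field $\xi_j=e_j+\sum_{i=1}^{j'}\beta_ie_i$. Its flow preserves $x_1,\ldots,x_{j'}$. For $i\ge1$, we have $\beta_i(0)=0$, and Cramer's rule gives $|\beta_i|\le J_{j'}/|m_{j'}|\le4$. By the Schwarz lemma, $|\xi_j(v)-e_j|\le24\sqrt s\,|v|/\rho$.

Let $r=\rho/(400s^3)$. Then $|\xi_j-e_j|\le1/(4s)$ on the ball $\{|v|\le4sr\}\subset B$. For $u\in\CC^s$ with $\|u\|_\infty\le2r$, define $\chi(u)$ by starting at $0$ and following $\xi_1$ for time $u_1$, then $\xi_2$ for time $u_2$, and so on. This path has length less than $4sr$, so $\chi$ is well defined. It is holomorphic and real at real points, with $\chi(0)=0$, $\chi'(0)=I$ and $|\chi(u)-u|\le r/2$. Cauchy's estimate gives
\begin{equation}\label{eq:chi}
\|\chi'(u)-I\|_{\rm op}\le1/2\qquad\text{for }\|u\|_\infty\le r.
\end{equation}

Put $\Psi=\tilde F\circ\chi$. By construction, $x_a\circ\chi$ depends only on $u_1,\ldots,u_a$. Applying (\ref{eq:leaf}), with $j'$ in place of $j$, to $h=\partial_j\chi$ gives
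\begin{equation}\label{eq:Psi}
\partial_j\Psi(0)=\mu_jf_j,\qquad|\partial_j\Psi(u)|\le12\mu_j\quad\text{for }\|u\|_\infty\le r.
\end{equation}
In particular $\Psi$ depends only on $u_1,\ldots,u_p$, and we regard it as a function of these variables. Since $|\Psi|\le4$, Cauchy's estimate also gives $\mu_1\le4/r$.

\emph{Step 3: the patch.} For $1\le i,j\le p$, define
$$U_0=\Psi,\qquad U_j=\frac{\partial_j\Psi}{\mu_j},\qquad W_{ij}=\frac{r\,\partial_i\partial_j\Psi}{\sqrt{\mu_i\mu_j}}.$$
We have $U_j(0)=f_j$ and $|U_j|\le12$ for $0\le j\le p$. Differentiating (\ref{eq:Psi}) for the index with the smaller singular value shows that $|W_{ij}|\le24$ for $\|u\|_\infty\le r/2$.

Let $\omega=1/(400s^2)$ and $\Omega=\{u\in\RR^p:|u|\le\omega r\}$, and define the seminorm
$$\nu_0(z)=\sum_{j=0}^p\sup_\Omega|\langle z,U_j\rangle|+\sum_{i,j=1}^p\sup_\Omega|\langle z,W_{ij}\rangle|.$$
Clearly $\nu_0(z)\le48s^2|z|$. If one of these functions is bounded by $A$ on the polydisc of radius $r/2$, its Taylor coefficient of order $\alpha$ has norm at most $A(2/r)^{|\alpha|}$. Its contribution to $\EE\nu_0(G)$ is therefore at most $A(1-2\omega)^{-p}\le2A$. Hence $\EE\nu_0(G)\le100s^2$.

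Let $V=\operatorname{span}(f_0,\ldots,f_p)$ and $\phi(u)=r^{-1}\sum_j\mu_ju_j^2$. Fix $u\in\Omega$ and $z$ with $\nu_0(z)\le\omega$. We solve for $v\in V$ in
\begin{equation}\label{eq:solve}
\langle z+v,U_0(u)\rangle=\phi(u),\qquad\langle z+v,U_j(u)\rangle=2u_j/r\quad(1\le j\le p).
\end{equation}
The Schwarz lemma gives $|U_j(u)-f_j|\le13\omega$, so the matrix of this system is within $1/2$ of the identity in operator norm. Since $\phi(u)\le4\omega^2$, the solution has $|v|\le2(4\omega^2+2\omega+\omega)\le8\omega$. Thus $\nu_0(z+v)\le\omega+384s^2\omega\le1$.

On $\Omega$, the Hessian of $\phi-\langle z+v,\Psi\rangle$ in a direction $h$ is
$$\frac1r\Big\{2\sum_j\mu_jh_j^2-\sum_{i,j}\sqrt{\mu_i\mu_j}\,h_ih_j\langle z+v,W_{ij}\rangle\Big\}\ \ge\ \frac1r\sum_j\mu_jh_j^2.$$
By (\ref{eq:solve}), this function and its gradient vanish at $u$. Therefore
\begin{equation}\label{eq:support}
\langle z+v,\Psi(u')\rangle\le\phi(u')\quad\text{for }u'\in\Omega,\quad\text{with equality exactly when }u'=u.
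\end{equation}
Using (\ref{eq:support}) at two points shows that $\Psi$ is injective on $\Omega$. Also $\langle f_0,\Psi\rangle\equiv1$. So we may define
$$S=\{t\Psi(u):t>0,\ u\in\Omega\},\qquad\psi(t\Psi(u))=\frac{100s^2}{\omega}\,t\phi(u),\qquad\nu=\frac{\nu_0}{100s^2}.$$
Given $z$ with $\nu(z)\le1$, apply (\ref{eq:support}) to $\omega z/(100s^2)$ and rescale. This verifies Definition~\ref{def:patch} with $L=800s^2$.

Finally, let $v\in\RR^s$ with $|v|\le10^{-6}s^{-5}\rho\le\omega r/2$. By (\ref{eq:chi}), the map $u\mapsto v+u-\chi(u)$ is a contraction of the real ball of radius $\omega r$. So $v=\chi(u)$ for some $u$ in that ball. As $m_0(v)\ge1/2$, we get $F(v)=m_0(v)\Psi(u)\in S$.
\end{proof}

The second lemma adapts to vector-valued polynomials the fact that a polynomial is rarely much smaller than its derivatives, which is used in this way by \citet{Kane11}.

\begin{lemma}\label{lem:diffuse}
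Let $\theta$ be $\varepsilon$-diffuse, $0<\eta<1$, and $Q=q(s+1)$. Then $\kappa(\theta)\le72Q^8/(\varepsilon\eta)$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
We restrict all polynomials to the coordinates in the support $I$. Let $P$ be a polynomial of degree at most $Q$ with values in a complex normed space. We claim that, for $i\in I$ and $0<\tau\le1/2$,
\begin{equation}\label{eq:logder}
\PP\Big(\|\theta_i\partial_iP(\theta)\|>\frac{2Q^2}\tau\|P(\theta)\|\Big)\le\frac{8Q^2\tau}\varepsilon.
\end{equation}
Condition on the other coordinates. The coefficients of $P$ then span a space of dimension at most $Q+1$. In an Auerbach basis of this space, the norm lies between the $\ell_\infty$ and $\ell_1$ norms of the coordinates. Let $P_a$ be the nonzero coordinate polynomials. Together they have at most $2Q^2$ roots $\zeta$. If $|1-\zeta/\theta_i|\ge\tau$ for all these roots, then $|\theta_iP_a'|\le(Q/\tau)|P_a|$ for all $a$, and the event in (\ref{eq:logder}) does not occur. If instead $|1-\zeta/\theta_i|<\tau$, then $\log|\theta_i|$ is within $2\tau$ of $\log|\zeta|$. For each root this has probability at most $4\tau/\varepsilon$, which proves (\ref{eq:logder}).

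For $0\le j\le s$, let $\mathsf P_j(\theta)$ be the multilinear map
$$(h_1,\ldots,h_j)\mapsto\Phi(\theta)\wedge\Phi'(\theta)(\theta\circ h_1)\wedge\cdots\wedge\Phi'(\theta)(\theta\circ h_j),$$
with its operator norm. It is a polynomial in $\theta$ of degree at most $Q$, and $J_j(v)=\|\mathsf P_j(\theta\circ e^v)\|$. Let $\mathsf P_{j,l}=(\theta^\alpha\partial^\alpha\mathsf P_j)_{|\alpha|=l}$, normed by the maximum over $\alpha$.

Apply (\ref{eq:logder}) with $\tau=\varepsilon\eta/(8Q^5)$ to every $\mathsf P_{j,l}$ with $l<Q$ and every $i\in I$. There are at most $Q^3$ events, so with probability at least $1-\eta$ none occurs. In that case the identity $\theta^{\alpha+e_i}\partial^{\alpha+e_i}=(\theta_i\partial_i-\alpha_i)\theta^\alpha\partial^\alpha$ gives
$$\|\mathsf P_{j,l+1}(\theta)\|\le A\|\mathsf P_{j,l}(\theta)\|,\qquad A=3Q^2/\tau.$$
By Taylor's formula, $\|\mathsf P_j(\theta\circ(1+w))\|\le e^{A\|w\|_1}\|\mathsf P_j(\theta)\|$. For $w=e^v-1$ with $|v|\le1$, we have $\|w\|_1\le2\sqrt s\,|v|$. Since $e^{2/3}<2$, we conclude that $\kappa(\theta)\le3\sqrt sA\le72Q^8/(\varepsilon\eta)$.
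\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
A \emph{box} is specified by an integer $l\ge0$, a support $I$ of size $s\ge1$, signs on $I$, and integers $(n_i)_{i\in I}$. It consists of the $\theta$ with this support and these signs for which $\lfloor2^l\log|\theta_i|\rfloor=n_i$, $i\in I$. Give it the weight
$$H=l+1+s\log(12k)+2\sum_{i\in I}\log(1+|n_i|).$$
There are at most $(2k)^s$ signed supports of size $s$, and $\sum_{j\in\mathbb Z}(1+|j|)^{-2}\le3$. So the sum of $e^{-H}$ over all boxes is at most $1/(e-1)$.

Keep a box if it contains a point $\theta_0$ with
\begin{equation}\label{eq:keep}
\Phi(\theta_0)\ne0\qquad\text{and}\qquad2^l\ge10^6s^6\kappa(\theta_0).
\end{equation}
Every point of such a box is $\theta_0\circ e^v$ with $|v|\le2^{-l}\sqrt s$. By Lemma~\ref{lem:chart}, the image of the box lies in an $(s+1,800s^2)$-patch. Add one line through the origin, with weight $H=1$, to cover the case $\Phi(\theta)=0$. The total $\sum e^{-H}$ is still less than one. Let $\calR_\Phi$ be the norm given by Theorem~\ref{thm:patch}.

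Let $\Phi(\theta)\ne0$ and $\kappa(\theta)<\infty$, and take the least $l$ for which (\ref{eq:keep}) holds with $\theta_0=\theta$. The box of level $l$ containing $\theta$ is kept, and $|n_i|\le2^lb(\theta)$. Its weight is thus at most $Cs\log(kb(\theta)\kappa(\theta))$. This proves (\ref{eq:pointwise}), and (\ref{eq:smoothed}) follows from Lemma~\ref{lem:diffuse}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:risk}]
View tensors as matrices with $m$ columns, so that $Y=XT+E$ with $n$ rows. Let $\partial=\partial\calR(A)$ and $h(\Delta)=\max_{w\in\partial}\langle w,\Delta\rangle$. For all $z$ and $\Delta$,
\begin{equation}\label{eq:dual}
\langle z,\Delta\rangle\le h(\Delta)+\dist(z,\partial)\,|\Delta|.
\end{equation}
By Jensen's inequality, $\EE\,\dist(z,\partial)\le\sqrt K$ for every centered Gaussian $z$ with covariance at most $I$. Taking $z=0$ gives $h(\Delta)\ge-\sqrt K|\Delta|$. Taking $z=G$ shows that the unit vectors of the cone $\mathcal K=\{\Delta:h(\Delta)\le6\sqrt K|\Delta|\}$ have Gaussian width at most $7\sqrt K$.

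We use three events, which hold together with probability at least $1-5e^{-K}$ when $C_*$ is large.
\begin{enumerate}
\item[(i)] $|X\Delta|^2\ge c_\ell^2n|\Delta|^2/2$ for all $\Delta\in\mathcal K$. To see this, write $X\Delta=M_\Delta g$ with $g$ standard Gaussian. By (\ref{eq:cov}), $\|M_\Delta\|_{\rm op}\le c_u|\Delta|$ and $c_\ell^2n|\Delta|^2\le|M_\Delta|^2\le c_u^2n|\Delta|^2$. Now apply Lemma~\ref{lem:kmr} to $M_\Delta/c_u$ with $t=c_\ell^2/(4c_u^2)$.
\item[(ii)] $\dist(z,\partial)\le3\sqrt K$ for $z=2X^\top E/(n\lambda)$. Indeed, $\|E\|_{\rm op}\le\sigma(2\sqrt n+\sqrt m)$ outside an event of probability $e^{-n/2}$. Given such an $E$, the tensor $z$ is centered Gaussian with covariance at most $I$. By Lemma~\ref{lem:conc}, the bound then fails with probability at most $e^{-K}$.
\item[(iii)] $\beta:=|X(A-T)|^2/n\le4c_u^2|A-T|^2$. By Lemma~\ref{lem:conc}, this fails with probability at most $e^{-n/2}$.
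\end{enumerate}
Let $\Delta=\widehat T-A$. The optimality condition for (\ref{eq:est}), the monotonicity of $\partial\calR$, and (\ref{eq:dual}) give
$$\frac1n\langle X(\widehat T-T),X\Delta\rangle+\lambda h(\Delta)\le\frac\lambda2\langle z,\Delta\rangle\le\frac\lambda2\big\{h(\Delta)+3\sqrt K|\Delta|\big\}.$$
The first term is at least $(|X\Delta|^2/n-\beta)/2$. Therefore
$$|X\Delta|^2/n+\lambda h(\Delta)\le3\lambda\sqrt K|\Delta|+\beta.$$
If $\beta>3\lambda\sqrt K|\Delta|$, then (iii) gives $|\Delta|\le2\lambda\sqrt K/c_u^2$. Otherwise $\Delta\in\mathcal K$, and (i) gives $c_\ell^2|\Delta|^2/2\le7\lambda\sqrt K|\Delta|$. In both cases $|\Delta|\le14\lambda\sqrt K/c_\ell^2$, and the risk bound follows.

For the last statement, suppose that $X\Delta=0$ and $\calR(T+\Delta)\le\calR(T)$. Then $h(\Delta)\le0$, so $\Delta=0$ by (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
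Everything follows from Theorem~\ref{thm:poly} and Proposition~\ref{prop:risk} with $A=T$, except the second term in the minimum. For that term, let $\varepsilon^{-1}=q(1+2c_u^2M(\theta)/\lambda)$. By (\ref{eq:smoothed}) with $\eta=1/2$, there is $v\in[-\varepsilon,\varepsilon]^k$ such that $A=\Phi(\theta\circ e^v)$ satisfies $\delta(\calR_\Phi,A)\le Cs\log(kqb(\theta)/\varepsilon)$. The Schwarz lemma gives $|A-T|\le2M(\theta)q\varepsilon\le\lambda/c_u^2$. Proposition~\ref{prop:risk} therefore applies with this $A$.
\end{proof}

\subsection{Proof of results in Section~\ref{sec:examples}}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Fix ranks $(r_e)$, and let $k$ be the corresponding value of (\ref{eq:kT}). The number of vertices and each $r_e$ are at most $k$. We cover the tensors with these ranks by patches, using the sum of nuclear norms to control curvature.

\emph{The seminorm.} Root the tree at an inner vertex. Every unit tensor with ranks at most $(3r_e)$ is a contraction of arrays with at most $27k$ entries in total. The root array can be taken with Frobenius norm at most one. Each other array, viewed as a matrix whose columns are indexed by the edge toward the root, can be taken with operator norm at most one \citep{Hackbusch09}.

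Let $\nu_0(z)$ be the supremum of $\langle z,B\rangle$ over all such contractions $B$. They all have $|B|\le1$, so $\nu_0\le|\cdot|$. Contraction is linear in each of the $2N-2$ arrays. Restricting each array to a $1/(4N)$-net of its unit ball therefore at most halves the supremum. This leaves at most $(1+8N)^{27k}$ tensors, so $\EE\nu_0(G)\le Ck$.

\emph{The tangent space.} Let $T$ have ranks $(r_e)$. For an edge $e$ with sides $\alpha$ and $\alpha^c$, let $U_\alpha$ and $U_{\alpha^c}$ be the factors of a thin singular value decomposition of the matricization $T_{(e)}$. We use the same factors for all positive multiples of $T$. Let $P_\alpha=U_\alpha U_\alpha^\top$ act on the modes in $\alpha$, and note that $P_\alpha\le P_\beta$ whenever $\beta\subset\alpha$. Define
$$w_T=\sum_eU_\alpha U_{\alpha^c}^\top,\qquad Q_e=P_\alpha^\perp P_{\alpha^c}^\perp,\qquad\Pi_T=\prod_e(I-Q_e).$$

The projections $Q_e$ commute. To see this, name the sides of two edges so that $\alpha\cap\beta=\emptyset$. Then $P_\alpha$ and $P_\beta$ commute, and
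$$P_\alpha^\perp P_{\alpha^c}\le P_\alpha^\perp P_\beta,\qquad P_\beta^\perp P_{\beta^c}\le P_\alpha P_\beta^\perp.$$
The two projections on the left lie in different joint eigenspaces of $P_\alpha$ and $P_\beta$. So they commute with each other and with $P_\alpha$ and $P_\beta$. Since $Q_e=P_\alpha^\perp-P_\alpha^\perp P_{\alpha^c}$, the assertion follows.

Thus $\Pi_T$ is the orthogonal projection onto $V_T=\bigcap_e\ker Q_e$, which contains $T$. Elements of $V_T$ have ranks at most $(2r_e)$. Hence $|\Pi_Tz|\le\nu_0(z)$. Also $\dim V_T\le27k$, because $V_T$ lies in a polynomial image of $\RR^{27k}$. The matrix $U_\alpha U_{\alpha^c}^\top+Q_eB$ has operator norm at most one when $|B|\le1$. So the sum of nuclear norms $\psi_0(A)=\sum_e\|A_{(e)}\|_*$ satisfies
\begin{equation}\label{eq:nuc}
\psi_0(A)-\langle w_T,A\rangle\ge\sum_e|Q_eA|\ge|(I-\Pi_T)A|,
\end{equation}
and all three expressions vanish at $A=T$.

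\emph{The cover.} A side $\alpha$ that is not a single leaf is the disjoint union of two sides $\beta$ and $\beta'$, and $U_\alpha=(U_\beta\otimes U_{\beta'})O_\alpha$ for an isometry $O_\alpha$. The matrices $O_\alpha$ and the leaf matrices $U_{\{i\}}$ have at most $3k$ entries in total, all in $[-1,1]$. Round these entries to a grid of mesh $\eta=1/(24k^3)$. This divides the tensors with ranks $(r_e)$ into at most $(49k^3)^{3k}$ cones. Within one cone, each $U_\alpha$ varies by at most $2k^{3/2}\eta$ in operator norm. Any two members $T,T_0$ therefore satisfy
$$|w_T-w_{T_0}|\le1/6,\qquad\|\Pi_T-\Pi_{T_0}\|_{\rm op}\le1/2.$$

Fix a cone $S$ and $T_0\in S$, and put $V=V_{T_0}$. Let $T\in S$ and $\nu_0(z)\le1/6$. Then $z'=z-w_T+w_{T_0}$ has $\nu_0(z')\le1/3$. The map $\Pi_T:V\to V_T$ has an inverse of norm at most $2$. So there is $v\in V$ with $|v|\le2/3$ and $\Pi_T(z'+v)=0$, and we have $\nu_0(z'+v)\le1$. For $A\in S$, the tensor $(I-\Pi_T)A$ has ranks at most $(3r_e)$, so
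$$\langle z'+v,A\rangle=\langle z'+v,(I-\Pi_T)A\rangle\le|(I-\Pi_T)A|.$$
Together with (\ref{eq:nuc}), this gives $\langle z+v,A\rangle\le\psi_0(A)-\langle w_{T_0},A\rangle$, with equality at $A=T$. After rescaling $\nu_0$ and the right side, we find that $S$ is a $(27k,Ck)$-patch.

Give each such patch the weight $H=3k\log(49k^3)+(\log2)\sum_er_e\le Ck\log k$. The sum of $e^{-H}$ over all ranks and cones is at most one, and Theorem~\ref{thm:patch} gives the norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $v_1,v_2,\ldots$ run cyclically through the basis $e_1,\ldots,e_D$. For a small $\varepsilon>0$, put $\omega_j=2^{j^2}$, $a_j=\varepsilon\,j!/\omega_j^2$, and
$$\Gamma(t)=e_1\cos t+e_2\sin t+\sum_{j\ge1}a_j\cos(\omega_jt)\,v_j.$$
Since $\sum_ja_j\omega_j^{1+\alpha}<\infty$ for every $\alpha<1$, the curve has the stated regularity, and it tends to the circle in $C^1$ as $\varepsilon\to0$.

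Take second differences with step $h_j=\pi/\omega_j$. Terms of index greater than $j$ contribute nothing. The circle and the terms of index less than $j$ contribute at most $h_j^2(1+\varepsilon\sum_{i<j}i!)=o(a_j)$. Hence, uniformly in $t$,
$$\Gamma(t+h_j)+\Gamma(t-h_j)-2\Gamma(t)=-4a_j\big\{\cos(\omega_jt)\,v_j+o(1)\big\}.$$

Fix a norm $\calR$ and a basis vector $e$. Let $[\mu(t)-\rho(t),\mu(t)+\rho(t)]$ be the range of $\langle w,e\rangle$ over $w\in\partial\calR(\Gamma(t))$. The functions $\mu$ and $\rho\ge0$ are bounded and measurable. For $j$ with $v_j=e$, the subgradient inequality, optimized over $w$, gives
$$\frac{\calR(\Gamma(t+h_j))+\calR(\Gamma(t-h_j))-2\calR(\Gamma(t))}{4a_j}\ge-\mu(t)\cos(\omega_jt)+\rho(t)|\cos(\omega_jt)|-o(1).$$
The left side integrates to zero over a period. Using $|\cos|\ge\cos^2$ and the Riemann--Lebesgue lemma, we get $\int\rho\le0$. So $\rho=0$ almost everywhere, for each basis vector $e$.

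For almost every $t$, the set $\partial\calR(\Gamma(t))$ is therefore a single vector $w$, which is nonzero because $\Gamma(t)\ne0$. Then $\delta(\calR,\Gamma(t))=D+|w|^2$. Exact recovery requires $w$ to lie in the span of the covariates. When $n<D$ this has probability zero, since the covariates have a joint density.
\end{proof}

\appendix
\section{Results for Gaussian random variables}

Here $G$ is a standard Gaussian vector in a Euclidean space, with law $\gamma$. The first lemma is classical \citep[see][]{Ledoux01,Vershynin18}.

\begin{lemma}\label{lem:conc}
If $g$ is $L$-Lipschitz, then $\operatorname{Var}g(G)\le L^2$ and $\PP(g(G)\ge\EE g(G)+t)\le e^{-t^2/(2L^2)}$ for $t>0$. An $n\times m$ standard Gaussian matrix has expected operator norm at most $\sqrt n+\sqrt m$.
\end{lemma}

The next lemma is the transportation inequality of \citet{Talagrand96}, applied to $\gamma$ conditioned on $B$.

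\begin{lemma}\label{lem:talagrand}
For every closed set $B$ with $\gamma(B)>0$, we have $\EE\,\dist^2(G,B)\le2\log(1/\gamma(B))$.
\end{lemma}

The last lemma is Theorem 3.1 of \citet{KMR14}, with the $\gamma_2$ functional bounded by the Gaussian width through Talagrand's majorizing measure theorem \citep[see][Section 8.6]{Vershynin18}.

\begin{lemma}\label{lem:kmr}
Let $\Delta\mapsto M_\Delta$ be a linear map into matrices, with $\|M_\Delta\|_{\rm op}\le|\Delta|$ and $|M_\Delta|^2\le n|\Delta|^2$. Let $\mathcal U$ be a set of unit vectors whose Gaussian width is at most $w\le\sqrt n$. For $0<t\le1$, with probability at least $1-2e^{-ct^2n}$,
$$\sup_{\Delta\in\mathcal U}\Big|\,|M_\Delta G|^2-|M_\Delta|^2\Big|\le C(w+1)\sqrt n+tn.$$
\end{lemma}

\end{document}
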